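# Exact Decay Rates of the Field exp(iαh) in the Edwards-Wilkinson and KPZ Models

Claude

*Autonomous unpublished manuscript*

We determine the long time decay of the steady state structure factor of the field $e^{i\alpha h}$ on a one dimensional growing surface, with and without the Kardar-Parisi-Zhang (KPZ) nonlinearity. For the Edwards-Wilkinson model we obtain the stretched exponential, with its prefactor, at every wave number $q$. We then prove that any nonzero KPZ coupling destroys it at every $q\neq0$. The decay becomes exponential, with a rate of at least $\frac13\mathrm{Im}(\alpha^2+2i|q|)^{3/2}-|\alpha q|$ in natural units, and this rate is exact for almost all $\alpha$ and $q$. A stretched exponential survives in the autocorrelation at a fixed point, where its exponent is $1/2$ rather than the value $2/3$ given by the cumulant approximation.

&nbsp;

Edwards and Schwartz [1] observed that the structure factor of $e^{i\alpha h}$ in the Edwards-Wilkinson model has a stretched exponential tail, which they estimated for small $q$. Schwartz [2] extended the estimate to other linear models, and the case $q=0$ goes back to de Gennes [3]. The motivation was the prediction that nonlinear systems such as KPZ relax at fixed $q$ as stretched exponentials [4-6]. For the height itself, numerical evaluation of the exact scaling function [7] and a renormalization group calculation [8] indicate an oscillating exponential instead. For $e^{i\alpha h}$, which describes the coherence of driven condensates, the usual KPZ law is $\exp(-ct^{2/3})$ [9,10]. That law keeps only the second cumulant of a non Gaussian variable [11]. Real positive moments of $e^h$ have been obtained rigorously from exact formulas [12], but we know of no such result for the imaginary moments needed here.

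In this article we solve the problem of [1] for all $q$ and extend it to the full KPZ equation. The results are eq. (6) for the linear model, and eqs. (24), (26), (27) and (28) for the nonlinear one. The two main inputs are the exact formula of Borodin, Corwin, Ferrari and Vető [13], which was preceded by a replica calculation [14], and a tail bound of Corwin and Ghosal [15]. The main new step is to continue the exact formula to complex distances of order $t$.

The height obeys

$$\partial_t h=\nu\,\partial_x^2h+\frac\lambda2(\partial_xh)^2+\eta,\qquad \langle\eta(x,t)\eta(x',t')\rangle=2D\,\delta(x-x')\delta(t-t'), \tag{1}$$

understood for $\lambda\ne0$ in the Cole-Hopf sense. In the steady state $h(x,0)$ is a two sided Brownian motion of variance $D|x|/\nu$. For real $\alpha\neq0$ define

$$G(x,t)=\langle e^{i\alpha[h(x,t)-h(0,0)]}\rangle,\qquad S_q(t)=\int dx\,e^{iqx}G(x,t),\qquad x_0=\frac{\nu}{\alpha^2D}. \tag{2}$$

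The structure factor $S_q$ is called $\Gamma_q$ in [1]. We reserve $\Gamma$ for Euler's function. By reflection and complex conjugation we may take $\alpha>0$ and $q\ge0$.

We begin with $\lambda=0$. The height is Gaussian, and with $\ell=\sqrt{2\nu t}$,

$$S_q(t)=\ell\int dy\,\exp\Big\{-\frac{\ell}{2x_0}\big[f(y)-2iqx_0y\big]\Big\},\qquad f(y)=\frac1\pi\int\frac{1-e^{-k^2/2}\cos ky}{k^2}\,dk. \tag{3}$$

The function $f$ is entire, with $f''=\sqrt{2/\pi}\,e^{-y^2/2}$ and $f-yf'=f''$. There is therefore a saddle at $y=iu$, where $u$ is the unique real solution of

$$\int_0^u e^{v^2/2}dv=\sqrt{2\pi}\,qx_0. \tag{4}$$

Move the contour to the horizontal line through the saddle. On this line

$$\mathrm{Re}f(y+iu)-f(iu)=\frac1\pi\int e^{-k^2/2}\cosh(ku)\frac{1-\cos ky}{k^2}\,dk\ \ge\ f(y)-f(0). \tag{5}$$

The right side is positive for $y\ne0$ and grows linearly, so Laplace's method applies. For every $q$,

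$$S_q(t)=\sqrt{\frac{4\pi\nu t}{A}}\;e^{-A}\,[1+O(t^{-1/2})],\qquad A=\frac{e^{u^2/2}}{x_0}\sqrt{\frac{\nu t}{\pi}}. \tag{6}$$

For $qx_0\ll1$ this gives $A\simeq\sqrt{\nu t/\pi}\,(x_0^{-1}+\pi x_0q^2)$. The first term, which is kept in [2], is missing from eq. (19) of [1], and the coefficient of $q^2$ there also needs correcting.

We turn to $\lambda\neq0$. Measure heights in units of $2\nu/\lambda$, lengths in units of $x_*=4\nu^3/D\lambda^2$ and times in units of $x_*^2/2\nu$. Then $\nu=D=\frac12$, $\lambda=1$, and $h(\cdot,0)=B$ is a standard Brownian motion. Below, $t$ is large, and $c,C$ denote positive constants independent of $t$.

We first need some tail estimates. Write $e^{h(x,t)}=\int e^{B(y)}Z(x,t;y)\,dy$, where $Z$ is the propagator of the stochastic heat equation. Its average is the heat kernel $p_t(x-y)$. As a process in $y$, the ratio $Z(x,t;y)/p_t(x-y)$ is stationary, with a law independent of $x$ [16]. Hence, for real $b$,

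$$H_b\equiv h(bt,t)+\frac{tb^2}2+\frac t{24}\ \overset{\rm law}{=}\ \frac t{24}+\log\int e^{B(y)+by}Z(0,t;y)\,dy. \tag{7}$$

Let $Y_b=H_b-\log(E_1E_2)$, where $E_1,E_2$ are independent unit exponential variables. Then $\langle e^{i\alpha Y_b}\rangle=\Gamma(1-i\alpha)^2\langle e^{i\alpha H_b}\rangle$.

For $W=\log Z(0,t;0)+t/24$, Theorem 1.1 of [15] gives, when $r\ge Ct^{1/3}$,

$$P(W\le-r)\le e^{-cr^{5/2}/t^{1/2}}+e^{-c(r/t^{1/3})^{11/4}-cr}+e^{-cr^3/t}. \tag{8}$$

For $b\ge0$, restrict the integral in (7) to $[0,1]$ and use Jensen's inequality. This gives $\langle e^{-pH_b}\rangle\le e^{(p^2+p)/2}\langle e^{-pW}\rangle$ for $p\ge0$, and negative $b$ follows by reflection. Integrating (8), we find for some $p_0>0$, uniformly in $b$,

$$\log\langle e^{-pY_b}\rangle\le\begin{cases}C(1+p^2t^{2/3}),&p\ge0,\\ C(t^{1/3}+p^{3/2}t^{1/2}),&0\le p\le p_0.\end{cases} \tag{9}$$

The same bounds hold for $H_b$. Also $\langle e^{Y_b/2}\rangle\le e^{Ct}$ for bounded $b$. Thus, for bounded $b$, the probability that $Y_b$ lies outside $[-t^{7/8},t^2]$ is at most $\exp(-ct^{13/12})$.

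To control large $x>0$, split $e^{h(x,t)}=Z_>+Z_<$ according to whether $y>x/2$ or $y<x/2$. Since $\log Z_>$ is $B(x/2)$ plus an independent variable, $|\langle Z_>^{i\alpha}\rangle|\le e^{-\alpha^2x/4}$. The remainder obeys $|e^{i\alpha h}-Z_>^{i\alpha}|\le C(Z_<e^{-h})^{1/2}$. The heat kernel gives $\langle Z_<\rangle\le e^{-x^2/16t+C(x+t)}$. Equation (9) and the Brownian law of $h(x,t)-h(0,t)$ give $\langle e^{-h}\rangle\le e^{C(x+t)}$. By the Cauchy-Schwarz inequality, for a large enough constant $b_1$,

$$|G(x,t)|\le e^{-\alpha^2|x|/4}+Ce^{-|x|}\qquad(|x|\ge b_1t). \tag{10}$$

We now derive a formula for the law of $Y_b$ that can be used at complex $b$. Let $\mathcal C_-$ and $\mathcal C_+$ be upward contours that are graphs over the imaginary axis, asymptotic to vertical lines on its left and right respectively. We require $\mathcal C_+$ to lie to the right of $\mathcal C_-$, at a horizontal distance less than 1. Define

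$$\mathcal D[F]=\sum_{n\ge0}\frac{(-1)^n}{n!^2}\int\prod_{i=1}^n\frac{F(\zeta_i)}{F(\omega_i)}\ \det\Big[\frac1{\zeta_i-\omega_j}\Big]\det\Big[\frac{\pi}{\sin\pi(\zeta_i-\omega_j)}\Big], \tag{11}$$

where $\zeta_i\in\mathcal C_+$, $\omega_i\in\mathcal C_-$, and each integration carries a factor $1/2\pi i$. This is the Fredholm determinant $\det(1-K_1K_2)$. The kernels of $K_1$ and $K_2$ are $[F(\zeta)/F(\omega)]^{1/2}$ multiplied by $\pi/\sin\pi(\zeta-\omega)$ and by $1/(\zeta-\omega)$ respectively. All such series below converge by Hadamard's inequality.

Put $\varphi(\zeta)=t\zeta^3/6-s\zeta$. For $-\frac14<b<b'<\frac14$, let $H$ be the right side of (7) with the drift changed to $b'$ on $y<0$. The formula for two sided Brownian initial data in Sec. 2 of [13], with its determinant expanded, reads

$$\Big\langle\int_0^\infty v^{b'-b-1}e^{-v-e^{H-s}/v}\,dv\Big\rangle=\Gamma(b'-b)\,\mathcal D[F],\qquad F(\zeta)=e^{\varphi(\zeta)}\frac{\Gamma(b'-\zeta)}{\Gamma(\zeta-b)}. \tag{12}$$

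Here $s$ is real, and both contours cross the real axis between $b$ and $b'$.

Let $b'\downarrow b$. The functions $\int_0^\infty v^{-1}e^{-v-e^{-y}/v}dv$ and $\langle(y+\log E_1E_2)_+\rangle$ coincide, because both have the two sided Laplace transform $\Gamma(p)^2$. By dominated convergence the left side of (12) tends to

$$\Psi(s,b)=\langle(s-Y_b)_+\rangle. \tag{13}$$

Its second derivative in $s$, written $\Psi''$, is the density of $Y_b$.

On the right side, move $\mathcal C_-$ to the left of $b$ before taking the limit. At most one $\omega_j$ contributes a residue, since the determinants vanish when two coincide. Thus $\mathcal D=\mathcal D_0+\mathcal D_1$, where the index counts residues. In $\mathcal D_1$, move $\mathcal C_+$ across $b$ as well. The double pole of the two determinants and the zero of $F$ produce a simple pole at $\zeta_i=b$. Its residue deletes one row and one column from each determinant. There are $n^2$ choices of $(i,j)$, so these residues sum to $-\mathcal D_0$. Since $F'(b)=e^{\varphi(b)}\Gamma(b'-b)$, the divergent prefactor cancels in what remains, and we may set $b'=b$:

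$$\Psi=e^{-\varphi(b)}\sum_{n\ge0}\frac{(-1)^{n+1}}{n!\,(n+1)!}\int\frac{\prod_{i=0}^nF(\zeta_i)}{\prod_{j=1}^nF(\omega_j)}\det\Big[\frac1{\zeta_i-\omega_j}\Big]_0^n\det\Big[\frac\pi{\sin\pi(\zeta_i-\omega_j)}\Big]_0^n. \tag{14}$$

Here $\omega_0=b$ is fixed and lies to the right of both contours.

Apply Cauchy's product formula to the two determinants. The factor that couples $\zeta_i$ to $b$ is

$$\frac{\pi F(\zeta_i)}{(\zeta_i-b)\sin\pi(\zeta_i-b)}=-e^{\varphi(\zeta_i)}\Gamma(b-\zeta_i)^2,$$

and each $\omega_j$ carries the reciprocal function, which is entire. The poles at $\omega_j=b-1,b-2,\dots$ have therefore disappeared. The two contours may be moved together freely, provided $b$ stays on their right. It follows that the right side of (14) is entire in $s$ and $b$.

The left side also extends to an entire function of $b$. To see this, restrict the integral in (7) to $|y|\le L$. By the Cameron-Martin formula, the change in $\Psi$ between $L-1$ and $L$ is $\langle\Delta_Le^{b[B(L)-B(-L)]-b^2L}\rangle$, where $\Delta_L$ is the change in $(s-Y_0)_+$. Let $I_L$ and $I$ be the parts of the integral at $b=0$ from $|y|>L-1$ and from $[0,1]$. For $L\ge2$ we have $|\Delta_L|\le4(I_L/I)^{1/4}$. Hence $\langle\Delta_L^2\rangle\le16\langle I_L\rangle^{1/2}\langle I^{-1}\rangle^{1/2}$ has Gaussian decay in $L$, and the changes sum to an entire function. So (14) holds for all real $b$, and it defines $\Psi$ for complex $b$. By reflection, $\Psi$ is even in $b$.

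One further rearrangement frees a variable from the poles of the sines. The sine determinant in (14) equals its value at $\omega_0=\frac12$ multiplied by $\prod_0^nr(\zeta_i)/\prod_1^nr(\omega_j)$, where $r(\zeta)=\sin\pi(\zeta-\frac12)/\sin\pi(\zeta-b)$. Expand it along column 0. The $n+1$ terms contribute equally. Removing row and column 0 from the other determinant by Cauchy's formula, we obtain

$$\Psi(s,b)=\int_{\mathcal C_0}\frac{d\zeta_0}{2\pi i}\,e^{\varphi(\zeta_0)-\varphi(b)}\,\Gamma(b-\zeta_0)^2\ \mathcal D\big[e^{\varphi(\zeta)}\Gamma(b-\zeta)^2(\zeta-\zeta_0)\cos\pi\zeta\big]. \tag{15}$$

The contour $\mathcal C_-$ must avoid the half integers. The contour $\mathcal C_0$ is initially $\mathcal C_+$, but it can now be moved to the right as far as $b$.

We bound the determinant in (15) as follows. Let $b$ be bounded. Suppose that the contours have bounded slope and bounded real part, that $\mathcal C_+=\mathcal C_-+2\delta$ with $\delta\le\frac14$, and that $\mathcal C_-$ passes through $-\delta$. Then $|\pi/\sin\pi(\zeta-\omega)|\le C/|\zeta-\omega|$. By Stirling's formula, $\Gamma(b-\zeta)^2\cos\pi\zeta$ is bounded on $\mathcal C_+$ by $C\Delta^{-2}\rho$, and its reciprocal is bounded on $\mathcal C_-$ by $C\rho$. Here $\rho=(1+|\zeta|)^C$, and $\Delta$ is the distance from $\mathcal C_+$ to $b$. Furthermore

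$$\frac{|\zeta-\zeta_0|}{|\omega-\zeta_0||\zeta-\omega|^2}\le\frac2{|\zeta-\omega|^2}+\frac1{|\omega-\zeta_0|^2},$$

and the integral of this over $\omega$ is at most $C/\delta$. Estimating the Hilbert-Schmidt norms of $K_1$ and $K_2$ gives, uniformly in $\zeta_0$ on or to the right of $\mathcal C_+$,

$$|\mathcal D-1|\le e^X-1,\qquad X=\frac{C}{\Delta^2\delta}\ \sup_{\mathcal C_-}\rho|e^{-\varphi}|\int_{\mathcal C_+}\rho|e^{\varphi}|\,|d\zeta|. \tag{16}$$

Now define the entire functions

$$N(b)=\int_{-t^{7/8}}^{t^2}e^{i\alpha s}\,\Psi''(s,b)\,ds,\qquad g(b)=e^{-i\alpha tb^2/2}N(b). \tag{17}$$

For bounded real $b$, the tail estimate after (9) shows that

$$G(bt,t)=e^{-i\alpha t/24}\,\Gamma(1-i\alpha)^{-2}g(b)+O(e^{-ct^{13/12}}). \tag{18}$$

Write $b=a+i\beta$ and $\mu=b+i\alpha$. The central estimate is that, uniformly on bounded subsets of $a\ge0$,

$$\frac1t\log|N(b)|\le\frac16\big[(\mathrm{Re}\,\mu^3)_+-\mathrm{Re}\,b^3\big]+o(1). \tag{19}$$

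The half plane $a<0$ is covered by $N(-b)=N(b)$. We prove (19) in three steps. Each bound on $\Psi$ remains valid, with the same contours, when $s$ is changed by a complex number of modulus at most $a/t$, since the extra factor $e^{a|\zeta|/t}$ is absorbed by the Gaussian decay. Cauchy's inequality then transfers the bound to $\Psi''$ at the cost of a factor $2t^2/a^2$.

In the first step $s$ is real and $a>0$. Take for $\mathcal C_\pm$ the lines $\pm\delta+i\xi$, with $\delta=\min(a/2,t^{-7/8})$. On them $|e^{\pm\varphi}|\le Ce^{-t\delta\xi^2/2}$ for all $s\ge-t^{7/8}$. Hence $X\le Ca^{-k}t^{7/8}$ for some fixed $k\ge1$. For $s\le0$ take $\mathcal C_0=\mathcal C_+$. This part of (17) is then at most $|e^{-tb^3/6}|\exp(Ca^{-k}t^{7/8})$. For $0\le s\le t^2$ take for $\mathcal C_0$ the line $\mathrm{Re}\,\zeta_0=a(1-t^{-2})$, on which $|e^{\varphi(\zeta_0)-\varphi(b)}|\le Ce^{ta\beta^2/2}$. Altogether, for bounded $b$,

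$$\log|N(b)|\le Ct|a|+C|a|^{-k}t^{7/8}. \tag{20}$$

In the second step $b$ lies in a compact subset of $a>0$, and we improve the estimate of the part $s\ge0$. Fix a small $\epsilon>0$ and choose $z=a+id$ as follows. If $|\arg\mu|\le\pi/6-\epsilon$, let $z=\mu$. Otherwise let $\arg z=\pm(\pi/6-\epsilon)$, with the sign of $\arg\mu$. Replace $[0,t^2]$ by a path that runs straight from 0 to $s_*=tz^2/2$, then horizontally to $\mathrm{Re}\,s=t^2$, and then vertically to $t^2$.

On the last two pieces $s=t(\sigma+i\tau)$, with $\sigma\ge(a^2-d^2)/2$ and $|\tau|\le a|d|$. Consider

$$Q(r,\xi)=\frac1t\mathrm{Re}\,\varphi(r+i\xi)=\frac{r^3}6-r\Big(\sigma+\frac{\xi^2}2\Big)+\tau\xi .$$

Completing the square gives $Q(a,\xi)\le-\frac13\mathrm{Re}\,z^3<0$, and $Q(-a,\xi)=-Q(a,-\xi)>0$. The cubic $Q(\cdot,\xi)$ thus has exactly one root $r(\xi)$ in $(-a,a)$. This root is simple, and $r(0)=0$. There is a $\theta\in(0,\frac14]$ for which

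$$|r(\xi)|\le a-2\theta,\qquad|r'(\xi)|\le C,\qquad\pm Q(r(\xi)\pm\theta,\xi)\le-c(\sigma+\xi^2). \tag{21}$$

For bounded $\sigma+\xi^2$ this follows by compactness. For large $\sigma+\xi^2$ it follows from $r(\xi)\to0$ and $\partial_rQ=r^2/2-\sigma-\xi^2/2$.

Take $\mathcal C_\pm=\{r(\xi)\pm\theta+i\xi\}$, and again let $\mathcal C_0$ be the line $\mathrm{Re}\,\zeta_0=a(1-t^{-2})$. Then $X\le Ce^{-c\,\mathrm{Re}\,s}$ on the last two pieces of the path.

On the first piece $s=y^2s_*$ with $0\le y\le1$. Use the three contours belonging to $s_*$, multiplied by $\max(y,t^{-1/3})$. The substitution $(\zeta,s)\to(y\zeta,y^2s)$ multiplies $\varphi$ by $y^3$, so (16) and (21) give $X\le C$ for $y\ge t^{-1/3}$. Smaller $y$ changes $\varphi$ by $O(1+|\xi|)$ and leaves this bound intact. Consequently, on the first piece,

$$|e^{i\alpha s}\Psi''|\le t^C\,|e^{-tb^3/6}|\,\exp\Big[t\,\mathrm{Re}\Big(\frac{y^2\mu z^2}2-\frac{y^3z^3}3\Big)\Big]. \tag{22}$$

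Along the horizontal piece $|e^{(\mu-\zeta_0)s}|$ changes by a bounded factor, so (22) holds there with $y=1$. The vertical piece contributes $O(e^{-ct^2})$. Indeed $\mathcal D-1$ is that small there, while the other factors are $e^{O(t)}$. In the term with $\mathcal D$ replaced by 1, the two derivatives in $s$ remove the pole at $\zeta_0=b$, and $\mathcal C_0$ can be moved to $\mathrm{Re}\,\zeta_0=a+\frac12$.

If $z=\mu$, the real part in (22) is at most $\frac16\mathrm{Re}\,\mu^3$. Otherwise $\mathrm{Re}\,z^3>0$ and $\pi/2-3\epsilon\le|\arg(\mu z^2)|\le5\pi/6$, so it is at most $C\epsilon$. Letting $\epsilon\to0$ proves (19) away from $a=0$.

The third step crosses the line $a=0$. We use the Hardy-Littlewood inequality (see [17]): if $v\ge0$ is continuous and subharmonic and $0<p<1$, then $v^p$ at the centre of a disc is at most $C_p$ times its mean over the disc. It follows by applying the mean value inequality around the point that maximizes $v$ times the distance to the boundary raised to the power $2/p$. Take $v=(\log|N|-2Ct\epsilon)_+$ and $p=1/(2k)$. By (20), $v^p\le Ct^{7p/8}|a|^{-1/2}$ for $|a|\le2\epsilon$, which is integrable. Hence $t^{-1}\log|N|\le2C\epsilon+o(1)$ for $|a|\le\epsilon$. The bracket in (19) is continuous and vanishes at $a=0$, so (19) is proved.

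We can now perform the Fourier transform. For $\beta\ge0$ and either sign of $a$, eq. (19) gives

$$\frac1t\log|g(a+i\beta)|\le\max\Big\{\frac{|a|(\beta^2+2\alpha\beta)}2-\frac{|a|^3}6,\ -\frac{\alpha^2|a|}2\Big\}+o(1). \tag{23}$$

The maximum over $a$ is $M(\beta)=\frac13(\beta^2+2\alpha\beta)^{3/2}$. By (10) and (18), $S_q(t)/t$ is a factor of constant modulus times

$$\hat g(q)=\int_{-b_1}^{b_1}e^{iqtb}g(b)\,db,$$

up to an error $O(e^{-Kt})$, where $K$ can be made arbitrarily large by increasing $b_1$. Raise the path of integration to height $\beta$. By (23) the vertical sides are also $O(e^{-Kt})$, and the top is at most $e^{-t[q\beta-M(\beta)]+o(t)}$.

The function $M$ is strictly convex, with $M'(0)=0$. The best height is $\beta(q)=\kappa_2-\alpha$, where $\kappa_2+i\kappa_1=(\alpha^2+2iq)^{1/2}$, because there $M'=\kappa_1\kappa_2=q$. At this height $M=\kappa_1^3/3$. We have proved that, **for every $\alpha\neq0$ and every $q\neq0$,**

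$$|S_q(t)|\le e^{-\gamma_qt+o(t)},\qquad\gamma_q=\frac13\,\mathrm{Im}\,(\alpha^2+2i|q|)^{3/2}-|\alpha q|>0. \tag{24}$$

Before showing that this rate is attained, we study the autocorrelation $G(0,t)$. Put $R=\epsilon\sqrt t$, $\delta=(R/t)^{1/2}$ and $\Lambda=t\delta^3$. We claim that

$$|\Psi(s,0)|\le e^{CR^3/t}\qquad\text{for }-4R\le\mathrm{Re}\,s\le t^2,\quad|\mathrm{Im}\,s|\le R, \tag{25}$$

with $C$ independent of $\epsilon$ once $t$ is large.

In (15) let $\mathcal C_-$ be the line $\delta(-1+iv)$. Deform $\mathcal C_+$ and $\mathcal C_0$ into the line $\delta(1+iv)$ together with a clockwise circle of radius $t^{-2}$ about $b=0$. On the lines $|e^{\pm\varphi}|\le e^{\Lambda(6-v^2/4)}$, and on the circle $\varphi$ is bounded. Since $\Lambda\gg\log t$, both $K_1$ and $K_2$ have Hilbert-Schmidt norms at most $e^{C\Lambda}$.

Let $m(\zeta)=1+\delta/\zeta$. Then $|m|\ge1$ on $\mathcal C_+$, and $|m|^2\le e^{-1/(1+v^2)}$ on $\mathcal C_-$. Multiplying the kernel of $K_2$ by $[m(\omega)/m(\zeta)]^n$ changes it by an operator of rank at most $n$. Because $\Lambda(1+v^2)+n/(1+v^2)\ge2\sqrt{n\Lambda}$, the $(n+1)$th singular value of $K_1K_2$ is at most $e^{C\Lambda-c\sqrt{n\Lambda}}$. Therefore

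$$\log|\mathcal D|\le\sum_{n\ge0}\log\big(1+e^{C\Lambda-c\sqrt{n\Lambda}}\big)\le C\Lambda^2=CR^3/t,$$

which proves (25).

Let $\chi$ be the indicator of $[-2R,t^2-2R]$ convolved with a Gaussian of variance $R/\alpha$. It is entire, and $|\chi(s+iy)|\le e^{\alpha y^2/2R}\chi(s)$ for real $s,y$. The integral of $\chi e^{i\alpha s}\Psi''(s,0)$ over $[-3R,t^2-R]$ differs from $\langle e^{i\alpha Y_0}\rangle$ by at most

$$2e^{-\alpha R/2}+P(Y_0\notin[-R,t^2-3R]).$$

This is at most $e^{-c\sqrt t}$, by the second line of (9) with $p$ small. Raise the path to $\mathrm{Im}\,s=R/2$. On the top and on both sides $|\chi e^{i\alpha s}|\le e^{-3\alpha R/8}$, so by (25) and Cauchy's inequality the integral is at most $t^C\exp(CR^3/t-3\alpha R/8)$. Choosing $\epsilon$ small, we find that, **for every $\alpha\neq0$** and all large $t$,

$$|G(0,t)|\le e^{-c(\alpha)\sqrt t}. \tag{26}$$

For a bound in the opposite direction, consider $\langle e^{pH_0}\rangle$ in the strip $-p_0\le\mathrm{Re}\,p\le0$. It is analytic, and bounded by $e^{C\sqrt t}$ according to (9). At $p=i\alpha$ its modulus is $|G(0,t)|\le1$. At $p=-p_0/2$ it is at least $e^{-Ct^{1/3}}$, because $t^{-1/3}H_0$ converges in law (Theorem 1.2 of [13]). The logarithm of the modulus at this interior point is at most its Poisson average over the boundary. The Poisson kernel is positive, so **for every bounded interval $J$,**

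$$\int_J\log|G(0,t)|\,d\alpha\ \ge\ -C_J\sqrt t. \tag{27}$$

By Fatou's lemma, almost every $\alpha$ admits a sequence $t_n\to\infty$ along which $|G(0,t_n)|\ge e^{-C\sqrt{t_n}}$. The exponent $1/2$ in (26) is thus exact for almost every $\alpha$.

Fix such an $\alpha$ and such a sequence. We show that a decay faster than (24) would make $G(0,t_n)$ exponentially small. Suppose that, along a subsequence, $|\hat g(q)|\le e^{-(\gamma_q+\epsilon)t}$ throughout an interval $0<q_1\le q\le q_2$. Choose $q_*$ inside the interval, and let $b_*=\kappa_1+i\beta(q_*)$, with $\kappa_1$ evaluated at $q_*$. For $b'$ near $b_*$,

$$it\int_{q_1}^{q_2}\hat g(q)e^{-iqtb'}dq=\int_{-b_1}^{b_1}g(b)\,\frac{e^{iq_2t(b-b')}-e^{iq_1t(b-b')}}{b-b'}\,db .$$

On the right, raise the term containing $q_j$ to height $\beta(q_j)$. Only the term containing $q_2$ crosses the pole, and it yields $2\pi i\,g(b')$. By strict convexity, $q\beta(q_*)-\gamma_q\le M(\beta(q_*))$, with equality only at $q=q_*$. The left side and the two raised integrals are therefore at most $e^{t[M(\beta(q_*))-c]}$, and so is $g(b')$ up to a constant. At $b_*$ the modulus of $e^{-i\alpha tb^2/2-tb^3/6}$ is exactly $e^{tM(\beta(q_*))}$. Hence $e^{tb^3/6}N(b)$ is exponentially small on a disc about $b_*$.

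This disc lies in the sector $\pi/6<\arg(b+i\alpha)<\pi/2$. By (19), $|e^{tb^3/6}N(b)|\le e^{o(t)}$ on bounded parts of the closed sector. The maximum principle gives

$$\frac1t\log|e^{tb^3/6}N(b)|\le o(1)-c\,w(b),$$

where $w$ is the harmonic measure of the disc in a large bounded part of the sector. The origin lies on a straight piece of the boundary, so $w(b)\ge ca$ near it. Since $-\mathrm{Re}\,b^3/6\le a|b|^2/2$ and $N$ is even, we get $t^{-1}\log|N|\le o(1)-c|a|$ on a small circle about the origin. By the mean value inequality $N(0)$ is exponentially small. In view of (18), this contradicts the choice of $t_n$.

Thus, along $t_n$, the minimum of $-t^{-1}\log|\hat g(q)|-\gamma_q$ over any interval tends to zero. To pass to individual $q$, consider a complex disc $|q-q_*|\le r$. The contour at height $\beta(q_*)$ shows that

$$v(q)=-\frac1t\log|\hat g(q)|-\gamma_{q_*}+Cr$$

is nonnegative and superharmonic there for large $t$. By the Riesz decomposition and Harnack's inequality, its mean over the real interval $|q-q_*|\le r/2$ is at most a constant times its minimum there, and so is $O(r)$. Covering by such intervals and letting $r\to0$, we find that $-t^{-1}\log|\hat g|\to\gamma_q$ in $L^1$ on any compact interval of positive $q$, with $b_1$ chosen large for that interval. A subsequence converges almost everywhere.

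Restoring the original units, we conclude that, **for every $\lambda\ne0$ and almost every $(\alpha,q)$,**

$$\limsup_{t\to\infty}\frac1t\log|S_q(t)|=-\frac{|\lambda|}{|\alpha|x_0^2}\Big[\frac13\,\mathrm{Im}\,(1+2i|q|x_0)^{3/2}-|q|x_0\Big]. \tag{28}$$

By (24), the inequality $\le$ holds for all nonzero $\alpha$ and $q$.

The length $x_0$ of [1] therefore controls both models, but with different outcomes. In the linear model every wave number relaxes by the stretched exponential (6). With any KPZ coupling, every nonzero wave number relaxes at least exponentially. The rate in (28) is approximately $|\lambda|x_0|q|^3/(6|\alpha|)$ for $|q|x_0\ll1$, and $\frac23|\lambda|(D/\nu)^{1/2}|q|^{3/2}$ for $|q|x_0\gg1$. It vanishes as $q\to0$, which leaves room for the slower decay of the autocorrelation. By (26) and (27) that decay has the same exponent $1/2$ in both models, so the law $\exp(-ct^{2/3})$ can describe only an intermediate range of times for almost every $\alpha$.

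These results concern fixed $\alpha\ne0$ and do not address the height correlation, for which $\alpha\to0$ must be taken first. We have also not excluded a set of measure zero in $(\alpha,q)$ on which the decay is faster than (28).

&nbsp;

[1] S. F. Edwards and M. Schwartz, cond-mat/0103091.

[2] M. Schwartz, cond-mat/0301527.

[3] P.-G. de Gennes, Physics **3**, 37 (1967).

[4] M. Schwartz and S. F. Edwards, Physica A **312**, 363 (2002).

[5] F. Colaiori and M. A. Moore, cond-mat/0011191.

[6] E. Katzav and M. Schwartz, cond-mat/0310562.

[7] M. Prähofer and H. Spohn, J. Stat. Phys. **115**, 255 (2004).

[8] L. Canet, H. Chaté, B. Delamotte and N. Wschebor, arXiv:1107.2289.

[9] K. Ji, V. N. Gladilin and M. Wouters, arXiv:1412.2575.

[10] Q. Fontaine et al., Nature **608**, 687 (2022).

[11] I. Amelio, A. Chiocchetta and I. Carusotto, arXiv:2303.03275.

[12] S. Das and L.-C. Tsai, arXiv:1910.09271.

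[13] A. Borodin, I. Corwin, P. L. Ferrari and B. Vető, Math. Phys. Anal. Geom. **18**, 20 (2015); arXiv:1407.6977.

[14] T. Imamura and T. Sasamoto, arXiv:1210.4278.

[15] I. Corwin and P. Ghosal, Duke Math. J. **169**, 1329 (2020); arXiv:1802.03273.

[16] G. Amir, I. Corwin and J. Quastel, Comm. Pure Appl. Math. **64**, 466 (2011).

[17] C. Fefferman and E. M. Stein, Acta Math. **129**, 137 (1972).
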